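# The Straight and Narrow: The One-Loop $\mathcal N=4$ Noncommutative SYM Action to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the parity-even one-loop effective action of noncommutative $\mathcal N=4$ super Yang-Mills (SYM) theory on its Coulomb branch, for off-shell gauge and scalar fields, to all orders in fields and derivatives. The part with momentum $k$ flowing between two stacks of branes is an ordinary heat kernel, evaluated between points separated by $\Theta k$. It is gauge invariant, and each order of its low energy expansion is a finite sum of products of two straight open Wilson lines with covariant insertions. The first order is the known completion of the $F^4$ action of Liu and Michelson, and we compute the second explicitly. We bound the error at every order, uniformly in $\Theta$, and show that the expansion of each amplitude converges at low momenta.

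## 1. Introduction

Noncommutative gauge theories describe D-branes in a constant $B$-field [2]. Their most unusual features come from nonplanar diagrams. A loop with momentum $k$ flowing between its boundaries is opened by the vector $\Theta k$ [3], and this leads to IR/UV mixing [4]. The same vector governs the observables: a gauge invariant operator of momentum $k$ is built on a Wilson line whose ends are $\Theta k$ apart [5].

Liu and Michelson [1] studied these effects in maximal SYM on two stacks of D$p$-branes, with gauge group $U(N_1)\times U(N_2)$ and $W$-boson mass $m$. They computed the one-loop four gauge boson amplitude and expanded it for

$$k_i\cdot k_j\ll m^2,\qquad k_i\times k_j\equiv k_i\Theta k_j=O(1).\tag{1.1}$$

At lowest order they found an $F^4$ term with new products $*_2,*_3$ and the kernel

$$I_\nu(m,\ell)=\Big(\frac{\ell}{2m}\Big)^{\nu}K_\nu(m\ell)=\frac12\int_0^\infty\! dT\,T^{\nu-1}e^{-m^2T-\ell^2/4T},\qquad \ell=|\Theta k|,\quad \nu=\frac{7-p}{2}.\tag{1.2}$$

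This term is not gauge invariant. They expected the same of the higher derivative terms, whose products are more complicated.

The lowest order has since been understood. It was rederived in superspace [6], and its gauge variation is cancelled by the five-point function [7]. The $*_n$ arise from expanding an open Wilson line [8,9], and Liu used this to propose a gauge invariant completion [9]. Similar terms account for the IR poles of nonsupersymmetric theories [10,11].

The closest work to ours is that of Kiem, Kim, Ryou and Sato [12]. For pure $U(1)$ theory they summed a class of terms, at all multiplicities, into straight lines with field strength insertions. Other terms were left over. They asked whether these can also be written with Wilson lines, and whether supersymmetry removes them. Lattice [13], matrix [14], worldline [15] and heat kernel [16] descriptions of such loops are also available. To our knowledge none gives the nonplanar action in gauge invariant form at all orders, or controls the terms dropped.

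In this paper we do both. Our results are the following.

- The exact action is $\Gamma=\sum_k\Gamma_k$, where $\Gamma_k$ is the off-diagonal heat kernel (2.7). Each $\Gamma_k$ is gauge invariant off shell.
- There is an expansion $\Gamma_k\sim\sum_{n\ge0}\Gamma_k^{(n)}$ in which every term is a finite sum of products of two *straight* Wilson lines. It is generated by the recursion (3.3). The terms $n=0$ and $n=1$ are (3.9) and (3.15). Thus the leftover terms of [12] are Wilson lines too. Supersymmetry does not remove them, as (3.16) shows.
- The error after any number of terms obeys the bound (3.8). This bound is nonperturbative in the background, gauge invariant and uniform in $\Theta$. In particular it shows that the straight line $F^4$ action is the leading term at every multiplicity.
- For an amplitude with any number of legs, the series converges to the exact one-loop answer when $\sum_i|k_i|<4m$.

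Our tools, the Hadamard–DeWitt recursion [17,18] and Kato's inequality [19], are standard for commutative operators. The new step is the reduction that lets them act on nonplanar diagrams.

Section 2 contains this reduction. Section 3 develops the expansion, and section 4 discusses its scope. Spin traces are computed in appendix A, and the estimates are proved in appendix B.

## 2. Heat Kernels

We work in Euclidean signature with unit open string metric and arbitrary constant $\Theta$. Put $d=p+1$ and $q=9-p$, and take $p\le6$. Ten dimensional indices are $M=(\mu,I)$. The stacks are separated by $\vec m\in\mathbb R^q$, with $m=|\vec m|$.

Stack $a$ carries Hermitian fields $A^{(a)}_M=(A^{(a)}_\mu,\Phi^{(a)}_I)$, which need not solve any equation of motion. We take them to be discrete sums of plane waves $e_k=e^{ik\cdot x}$, with $\sum_k|\hat A(k)|(1+|k|)^j<\infty$ for all $j$. Such backgrounds generate all amplitudes. Actions are quoted per unit volume. Writing $f_\xi(x)=f(x+\xi)$,

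$$e_k*e_l=e^{-\frac i2k\times l}e_{k+l},\qquad e_k*f*e_{-k}=f_{\Theta k}.\tag{2.1}$$

A $W$-field $w$ is an $N_1\times N_2$ matrix, on which the stacks act from opposite sides. We combine the two actions into one algebra $\mathcal B$:

$$(f\otimes g)\,w=f*w*g,\qquad (f\otimes g)(f'\otimes g')=(f*f')\otimes(g'*g).\tag{2.2}$$

The connection and its curvature are

$$\mathcal A_M=A^{(1)}_M\otimes1-1\otimes A^{(2)}_M,\qquad \mathcal F_{MN}=F^{(1)}_{MN}\otimes1-1\otimes F^{(2)}_{MN},\tag{2.3}$$

and $D_\mu=\partial_\mu-i\mathcal A_\mu$, $D_I=-i(m_I+\mathcal A_I)$.

In background Feynman gauge the $W$-multiplet contributes the usual determinants [20],

$$\Gamma=-\int_0^\infty\frac{dT}{T}\operatorname{Tr}\operatorname{str}e^{-TH},\qquad H=-D^2-V,\qquad V=-2i\rho(\mathcal F).\tag{2.4}$$

Here $\operatorname{str}=\operatorname{tr}_{10}-2\operatorname{tr}_1-\frac14\operatorname{tr}_{32}$ runs over vectors, ghosts and spinors. On these, an antisymmetric matrix $\omega$ acts as $\rho(\omega)=\omega$, $0$ and $\frac14\omega_{MN}\Gamma^{MN}$ respectively. Equation (2.4) is the parity-even part of the action: it omits the phase of the fermion determinant, which is absent when $\Phi=0$.

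To extract the part with momentum flow $k$, define a linear functional on $\mathcal B$ by

$$\langle f\otimes g\rangle_k=\operatorname{tr}\hat f(k)\,\operatorname{tr}\hat g(-k).\tag{2.5}$$

Let $b_\xi$ denote the translate of both factors of $b$. Then

$$\langle b_\xi\rangle_k=\langle b\rangle_k,\qquad \langle b_{\Theta k}\,c\rangle_k=\langle c\,b\rangle_k.\tag{2.6}$$

The first identity is momentum conservation. For the second, it suffices to take $b\propto e_l\otimes e_{l'}$ and $c\propto e_{k-l}\otimes e_{-k-l'}$. With $\alpha=(l+l')\times k$, the products $bc$ and $cb$ carry the phases $e^{-i\alpha/2}$ and $e^{i\alpha/2}$, while $b_{\Theta k}=e^{i\alpha}b$.

Now introduce an auxiliary *commutative* space $\mathbb R^{10}$ with coordinates $X=(\xi,z)$. On it place the $\mathcal B$-valued gauge field $\mathcal A_M(X)=(\mathcal A_M)_\xi$, and let $\nabla_M=\partial/\partial X^M-i\mathcal A_M(X)$. Let $U(X,X';T)$ be the heat kernel of $-\nabla^2-V$.

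This kernel exists by the usual Dyson series. The perturbation of the free Laplacian is first order with bounded coefficients. On a bounded interval of $T$, the $r$-th term is therefore at most $C^rT^{r/2}/\Gamma(1+r/2)$ times a Gaussian. The same holds when all Fourier coefficients are replaced by their absolute values, so the sums over $k$ below converge absolutely at fixed $T$.

We claim that $\Gamma=\sum_k\Gamma_k$, with

$$\boxed{\;\Gamma_k=-\int_0^\infty\frac{dT}{T}\int d^qz\;e^{i\vec m\cdot z}\,\big\langle\operatorname{str}U(X,0;T)\big\rangle_k,\qquad X=(\Theta k,z).\;}\tag{2.7}$$

To see this, associate to a $W$-field the function $\psi(X)=e^{-i\vec m\cdot z}w_\xi$. Then $\nabla_M\psi=e^{-i\vec m\cdot z}(D_Mw)_\xi$. Evolving $\psi$ and setting $X=0$ gives

$$e^{-TH}w=\int d^{10}X'\,e^{-i\vec m\cdot z'}\,U(0,X';T)\,w_{\xi'}.$$

Take $w$ to be $e_Q$ times a matrix unit, so that $w_{\xi'}=e^{iQ\cdot\xi'}w$. By (2.1), the diagonal element of any $b\in\mathcal B$, summed over matrix units, is $\sum_ke^{iQ\cdot\Theta k}\langle b\rangle_k$. The remaining trace $\int d^dQ/(2\pi)^d$ then sets $\xi'=-\Theta k$. Finally, $U(0,X')$ is a translate of $U(-X',0)$, so the first identity in (2.6) gives (2.7).

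Gauge invariance follows at once. With $u=u^{(1)}\otimes(u^{(2)})^{-1}$, the kernel transforms as $U(X,0)\to u_\xi\,U(X,0)\,u^{-1}$. At $\xi=\Theta k$, the second identity in (2.6) removes the two factors.

At each order in finitely many plane waves, the sum over $k$ is finite. The planar diagrams are contained in $k=0$.

## 3. One-loop Action in Noncommutative $\mathcal N=4$ SYM

We expand (2.7) in $T$ while keeping $X$ fixed. Write $U(X,0;T)=\gamma_T(X)\Psi$, where $\gamma_T$ is the free heat kernel. The heat equation becomes

$$(T\partial_T+X\cdot\nabla)\Psi=T(\nabla^2+V)\Psi .$$

Its formal solution $\Psi\sim\sum T^na_n(X)$ is fixed by smoothness at $X=0$ and by

$$(n+X\cdot\nabla)a_n=(\nabla^2+V)a_{n-1},\qquad a_{-1}=0,\quad a_0(0)=1.\tag{3.1}$$

Since $X\cdot\nabla$ differentiates along the ray through $X$, only straight lines will appear.

It is convenient to count factors of $V$ with a separate parameter $t$. Define

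$$W(\sigma,\sigma')=P\exp\int_{\sigma'}^{\sigma}d\tau\,\big[iX\cdot\mathcal A(\tau X)+tV(\tau X)\big],\tag{3.2}$$

with larger $\tau$ to the left. Then

$$\begin{gathered}\Psi_0(X;t)=W(1,0),\qquad \Psi_j(X;t)=\int_0^1d\lambda\,\lambda^{j-1}\,W(1,\lambda)\,(\nabla^2\Psi_{j-1})(\lambda X;\lambda t),\\ a_n=\sum_{j=0}^n[t^{n-j}]\Psi_j ,\end{gathered}\tag{3.3}$$

where $[t^r]$ extracts a Taylor coefficient. Indeed, (3.3) solves $(j+t\partial_t+X\cdot\nabla-tV)\Psi_j=\nabla^2\Psi_{j-1}$, which is an ordinary differential equation in $\lambda$ for $\lambda^j\Psi_j(\lambda X;\lambda t)$. Collecting the terms of total degree $n$ gives (3.1).

The derivatives in (3.3) are easily performed. The operator $\partial_\tau-iX\cdot\mathcal A(\tau X)-tV(\tau X)$ annihilates $W(\tau,0)$. Its commutator with $\partial/\partial X^M-i\tau\mathcal A_M(\tau X)$ is $\tau J_M(\tau)$, where

$$J_M(\tau)=t\,\nabla_MV(\tau X)-iY_M(\tau),\qquad Y_M(\tau)=X^N\mathcal F_{NM}(\tau X).\tag{3.4}$$

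So $\nabla_M$ acts on a line with insertions in three ways. It adds the insertion $\int d\tau\,\tau J_M(\tau)$, it acts on an existing insertion at $\tau$ as $\tau\nabla_M$, or it differentiates an explicit $X$.

By induction, $a_n$ is a finite sum of straight Wilson lines carrying $\mathcal F$ and its covariant derivatives, integrated along the line with field independent weights. The two factors of $\mathcal B$ commute, so each line splits into a line on stack 1 and an oppositely oriented line on stack 2. The functional (2.5) splits with it. At $\xi=\Theta k$ each of the two factors is separately gauge invariant, by the argument that led to (2.6).

Each term of $a_n$ contains at most $n$ spin matrices. By appendix A, $\operatorname{str}a_n=0$ for $n\le3$. We therefore set

$$\mathcal O_n(X)=\langle\operatorname{str}a_{n+4}(X)\rangle_k,\qquad \Gamma_k^{(n)}=-\int_0^\infty dT\,T^{n+3}\int d^qz\,e^{i\vec m\cdot z}\gamma_T(X)\,\mathcal O_n(X).\tag{3.5}$$

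The fields do not depend on $z$, so $\mathcal O_n$ is entire in $z$. Shifting $z=y+2iT\vec m$ gives

$$\Gamma^{(n)}_k=-\int_0^\infty\frac{dT\,T^{\nu+n-1}}{(4\pi)^{d/2}}\,e^{-m^2T-\ell^2/4T}\int\frac{d^qy\,e^{-y^2/4T}}{(4\pi T)^{q/2}}\,\mathcal O_n(\Theta k,\,y+2iT\vec m).\tag{3.6}$$

When $\Phi=0$ there is no dependence on $z$, and $\Gamma_k^{(n)}=-2(4\pi)^{-d/2}I_{\nu+n}(m,\ell)\,\mathcal O_n(\Theta k)$.

To state the error we use the operator norm on $\mathcal B$, defined in appendix B. It is gauge invariant, and is bounded by the sum of the norms of the Fourier coefficients. Fix $n$, and define $\Lambda$, $\varphi$ and $\bar m$ by

$$\|\nabla^j\mathcal F\|\le\Lambda^{j+2}\ \ (0\le j\le2n+9),\qquad \varphi=\max_{|e|=1}\|e^I\mathcal A_I\|,\qquad \bar m^2=m^2-2m\varphi-\|V\|.\tag{3.7}$$

If $\Lambda\le m$ and $\bar m^2\ge m^2/4$, then

$$\boxed{\;\begin{gathered}\Big|\Gamma_k-\sum_{j=0}^n\Gamma_k^{(j)}\Big|\le C_n\,N_1N_2\,\Lambda^8(1+\Lambda\ell)^8\,I_\nu(\bar m,\ell)\;\varepsilon^{\,n+1},\\ \varepsilon=\frac{\Lambda^2}{m^2}(1+m\ell)(1+\Lambda\ell)^2 .\end{gathered}\;}\tag{3.8}$$

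The constant $C_n$ depends only on $n$ and $p$. Appendix B proves this, together with the convergence statement in the introduction.

The regime (1.1) corresponds to $\varphi\lesssim\Lambda\ll m$ and $\Lambda\ell=O(1)$. There $I_\nu(\bar m,\ell)$ is comparable to $I_\nu(m,\ell)$, so the error shares the exponential suppression of the amplitude. Each further order gains a factor $\varepsilon=O(\Lambda/m)$. For $m\ell\lesssim1$ this improves to $O(\Lambda^2/m^2)$, and the same bound covers the crossover.

### 3.1 Straight lines and closed strings

Let $\mathcal F_i=\mathcal F(\tau_iX)$. We write $\langle\!\langle f\rangle\!\rangle$ for the result of path ordering the insertions $f$ into the line (3.2) at $t=0$, integrating every $\tau_i$ over $[0,1]$, and applying $\langle\cdot\rangle_k$. Let $\mathcal K$ be the symmetric quartic form (A.1) on Lorentz matrices.

Only $\Psi_0$ supplies four spin matrices to $a_4$. By (A.3), the supertrace of four $V$'s is $8\mathcal K$. Including the $1/4!$ from the exponential,

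$$\mathcal O_0=\tfrac13\big\langle\!\big\langle\mathcal K(\mathcal F_1,\mathcal F_2,\mathcal F_3,\mathcal F_4)\big\rangle\!\big\rangle.\tag{3.9}$$

Substituting (2.3) distributes the insertions between the stacks with coefficients $1,-4,6,-4,1$. For $\Phi=0$ the $3+1$ and $2+2$ terms give the completion proposed in [9]. The $4+0$ term is the planar $F^4$ term at $k=0$. At $k\neq0$ it begins at five points, and it is also present in the sum of [12].

The tensor $t$ of [1] is $2^4\mathcal K$. Hence, at fourth order in the fields, (3.9) reproduces the action of [1], including its prefactor $-1/[4!(4\pi)^{d/2}]$.

Setting $s=1/4T$ in (3.5) gives the closed string form of the series,

$$\Gamma_k^{(n)}=-\frac{4^{1-n}}{(4\pi)^5}\int_0^\infty\frac{ds}{s^n}\int d^qz\;e^{i\vec m\cdot z-sX^2}\,\mathcal O_n(X).\tag{3.10}$$

For $n=0$ the kernel is the massless propagator $1/X^2$, with momentum $X/2\pi\alpha'$. The sources are ten dimensional Wilson lines, as expected from matrix theory and disk amplitudes [21]. For $n\ge1$ we may write $s^{-n}=\pi^{-n}\int d^{2n}u\,e^{-su^2}$. The higher orders thus describe the exchange, between gauge invariant sources, of a continuum with the density of states of $2n$ extra dimensions.

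The scalars simplify at large separation. Fix the fields, $\Theta k\ne0$ and $\hat m=\vec m/m$, and let $m\to\infty$. Laplace's method localizes (3.6) at $2mT=\ell$ and $y=0$. Together with (3.8), this gives

$$\Gamma_k=-\frac{2I_\nu(m,\ell)}{(4\pi)^{d/2}}\Big[\mathcal O_0(\Theta k,\,i\ell\hat m)+O(1/m)\Big].\tag{3.11}$$

The exponent of the line is now $i(\Theta k)^\mu\mathcal A_\mu-\ell\,\hat m^I\mathcal A_I$, which is the locally supersymmetric combination of [22]. A coupling of this type was raised as a possibility in [9]. We see that it does occur, with the scalar direction along the separation of the branes.

### 3.2 Beyond the $F^4$ term

The next order is $\operatorname{str}a_5=\operatorname{str}([t^5]\Psi_0+[t^4]\Psi_1)$. Applying the differentiation rule twice,

$$\nabla^2\Psi_0=\int d\tau\,d\tau'\,\tau\tau'\,P[J(\tau)\cdot J(\tau')\Psi_0]+\int d\tau\,\tau^2\,P[\nabla\cdot J(\tau)\Psi_0].$$

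The derivative of the explicit $X$ drops out because $\mathcal F_{MM}=0$.

At the argument $(\lambda X;\lambda t)$, put $\sigma=\lambda\tau$. The weights become $\sigma\sigma'/\lambda^2$ and $\sigma^2/\lambda^2$, with $\sigma,\sigma'<\lambda$. The $\lambda$ integral in (3.3) then gives

$$\Psi_1=\int d\sigma\,d\sigma'\,g(\sigma,\sigma')\,P[J(\sigma)\cdot J(\sigma')\Psi_0]+\int d\sigma\,g(\sigma,\sigma)\,P[\nabla\cdot J(\sigma)\Psi_0],\tag{3.12}$$

where $g(\sigma,\sigma')=\min(\sigma,\sigma')-\sigma\sigma'$.

A Ward identity removes the second term. Under a rigid covariant translation, a line $b$ from $0$ to $X$ changes by $\partial_Mb-i\mathcal A_M(X)b+ib\mathcal A_M(0)$, where $\partial_M$ moves both ends. By (2.6), $\langle\cdot\rangle_k$ annihilates this at $\xi=\Theta k$. On the other hand, the translation acts by the rule below (3.4), with the weights $\tau$ replaced by $1$ and with $X$ held fixed. Taking $b=\int d\sigma\,h(\sigma)P[J_M(\sigma)\Psi_0]$, we find for any $h$

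$$\Big\langle\int d\sigma\,d\sigma'\,h(\sigma)P[J(\sigma)\cdot J(\sigma')\Psi_0]+\int d\sigma\,h(\sigma)P[\nabla\cdot J(\sigma)\Psi_0]\Big\rangle_k=0.\tag{3.13}$$

Choose $h(\sigma)=g(\sigma,\sigma)$, and use the familiar relation between worldline Green functions [23],

$$2g(\sigma,\sigma')=h(\sigma)+h(\sigma')-G(\sigma-\sigma'),\qquad G(\tau)=|\tau|-\tau^2.$$

Subtracting (3.13) from (3.12) leaves

$$\langle\Psi_1\rangle_k=-\frac12\int d\sigma\,d\sigma'\,G(\sigma-\sigma')\,\big\langle P[J(\sigma)\cdot J(\sigma')\Psi_0]\big\rangle_k.\tag{3.14}$$

The $t^4$ coefficient of $J\cdot J\,\Psi_0$ has the insertions

$$\tfrac1{2!}\,\nabla V\cdot\nabla V\,V^2-\tfrac{2i}{3!}\,Y\cdot\nabla V\,V^3-\tfrac1{4!}\,Y\cdot Y\,V^4,$$

and each supertrace gives $8\mathcal K$. The remaining piece, $[t^5]\Psi_0$, is evaluated in (A.4). Write $\tau_{ij}=\tau_i-\tau_j$, $G_{ij}=G(\tau_{ij})$ and $\dot G_{ij}=\operatorname{sgn}\tau_{ij}-2\tau_{ij}$. Then

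$$\boxed{\begin{aligned}\mathcal O_1=\Big\langle\!\Big\langle&-2\,G_{12}\,\mathcal K(\nabla^M\mathcal F_1,\nabla_M\mathcal F_2,\mathcal F_3,\mathcal F_4)-\tfrac{2i}{3}\,\dot G_{12}\,\mathcal K([\mathcal F_1,\mathcal F_2],\mathcal F_3,\mathcal F_4,\mathcal F_5)\\&+\tfrac{4i}{3}\,G_{15}\,Y_5^M\,\mathcal K(\nabla_M\mathcal F_1,\mathcal F_2,\mathcal F_3,\mathcal F_4)+\tfrac16\,G_{56}\,Y_5\cdot Y_6\,\mathcal K(\mathcal F_1,\mathcal F_2,\mathcal F_3,\mathcal F_4)\Big\rangle\!\Big\rangle.\end{aligned}}\tag{3.15}$$

The commutator acts on Lorentz indices only. The order of the entries in $\mathcal B$ is always fixed by the path ordering.

Several features of (3.15) deserve comment.

- The first line generalizes the commutative $D^2F^4$ and $F^5$ terms [24]. The second line describes the bending of the Wilson line by the Lorentz force $Y$. For $\Phi=0$ it vanishes at $\Theta=0$. In the regime (1.1), with $\Theta F=O(1)$, it is of the same order as the first line. It cannot be obtained by attaching Wilson lines to the commutative action.

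- At fourth order in gauge fields only the first term contributes. It multiplies the integrand of (3.9) by $\sum_{i<j}k_i\cdot k_j\,G_{ij}$. This is precisely the first correction to the string amplitude in [1], which was obtained there by an independent method. Equation (3.15) is its gauge invariant completion.

- The correction is nonzero on shell. Put legs $1,2$ on one stack and $3,4$ on the other, with $k_i^2=0$ and $k=k_1+k_2$, and let $x_{ij}=\frac12k_i\times k_j$. In terms of spherical Bessel functions,
$$\int_0^1\!d\tau\,e^{ix(2\tau-1)}=j_0(x),\qquad\int_0^1\!d\tau\,G(\tau)\,e^{ix(2\tau-1)}=\tfrac16\,[j_0(x)+j_2(x)].$$
For legs on different stacks, $G$ averages to $\frac16$. The amplitude is therefore proportional to $\mathcal K$ times
$$I_\nu\,j_0(x_{12})j_0(x_{34})+\frac{k^2}{12}\,I_{\nu+1}\big[j_2(x_{12})j_0(x_{34})+j_0(x_{12})j_2(x_{34})\big]+\cdots.\tag{3.16}$$
The first term contains the $*_2$ kernels of [1]. The second comes entirely from $\Psi_1$.

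## 4. Discussion and Conclusions

We have found that the parity-even one-loop action is a gauge invariant series in straight open Wilson lines, with a controlled remainder. The noncommutative field strength suffices at every order, and no Seiberg–Witten map is needed. The $*_n$ operations correspond to insertions spread uniformly along the line. The more complicated products noticed in [1] correspond to nonuniform weights, such as $G$ and $\dot G$.

The bound (3.8) applies to each $\Gamma_k$. For periodic fields and invertible $\Theta$, its exponential decay in $\ell$, and that of the individual terms, make the sum over $k$ absolutely convergent. In that case $\Gamma=\sum_k\Gamma_k$ also holds beyond perturbation theory in the background.

Supersymmetry entered only through the spin traces. For pure noncommutative Yang-Mills theory, with a regulator mass and $\Theta k\neq0$, equations (2.7) and (3.3) hold with $\operatorname{str}=\operatorname{tr}_d-2\operatorname{tr}_1$. The series then starts at $a_0$, which gives the term found in [10,11]. The terms summed in [12] correspond to $\Psi_0$, and the $\Psi_{j\ge1}$ supply the rest.

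We have not included gaugino backgrounds, or the phase of the fermion determinant, which contains the Wess–Zumino term [25]. As usual, the off-shell action depends on the gauge chosen for the quantum fields. Our results are confined to one loop, and do not decide whether the nonplanar $F^4$ term is renormalized at higher orders.

## Appendix A. Spin Traces

For antisymmetric $10\times10$ matrices define, as in [1],

$$\mathcal K(\omega_1,\omega_2,\omega_3,\omega_4)=\operatorname{tr}\omega_1\omega_2\omega_3\omega_4-\tfrac14\operatorname{tr}\omega_1\omega_2\operatorname{tr}\omega_3\omega_4+(1342)+(1423).\tag{A.1}$$

This form is totally symmetric. If $\omega$ has eigenvalues $\pm if_1,\dots,\pm if_5$, then

$$\operatorname{str}e^{\rho(\omega)}=2\sum_j\cos f_j-2-8\prod_j\cos\frac{f_j}{2}=\frac1{16}\Big[\operatorname{tr}\omega^4-\frac14(\operatorname{tr}\omega^2)^2\Big]+O(\omega^6).\tag{A.2}$$

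Polarizing (A.2) gives the supertraces of symmetrized products. Those of degree $0,1,2,3$ and $5$ vanish.

Let $\rho_i=\rho(\omega_i)$. The product $\rho_1\cdots\rho_r$ equals its symmetrization, plus $\frac12\sum_{i<j}[\rho_i,\rho_j]\prod_{l\ne i,j}\rho_l$, plus products of at most $r-2$ generators. By induction on $r$,

$$\operatorname{str}\rho_1\cdots\rho_r=\begin{cases}0,&r\le3,\\[2pt] \frac12\mathcal K(\omega_1,\omega_2,\omega_3,\omega_4),&r=4,\\[2pt] \frac14\sum_{i<j}\mathcal K([\omega_i,\omega_j],\dots),&r=5,\end{cases}\tag{A.3}$$

where the dots stand for the other three matrices.

In a path ordered product, the commutator for the pair $(i,j)$ comes with the sign $\operatorname{sgn}\tau_{ij}$. The ten pairs contribute equally after integration, so

$$\langle\operatorname{str}[t^5]\Psi_0\rangle_k=\frac{(-2i)^5}{5!}\,\frac{10}{4}\,\big\langle\!\big\langle\operatorname{sgn}\tau_{12}\;\mathcal K([\mathcal F_1,\mathcal F_2],\mathcal F_3,\mathcal F_4,\mathcal F_5)\big\rangle\!\big\rangle.\tag{A.4}$$

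The prefactor is $-2i/3$. Lorentz invariance of $\mathcal K$ gives $\sum_{j\ne i}\mathcal K([\omega_i,\omega_j],\dots)=0$, and hence $\sum_{i<j}\tau_{ij}\mathcal K([\omega_i,\omega_j],\dots)=0$. We may therefore replace $\operatorname{sgn}\tau_{12}$ by $\dot G_{12}$.

## Appendix B. A Note on the Remainder

Give $\mathcal B$ the inner product in which plane waves times matrix units are orthonormal. Let $\|b\|$ be the operator norm of left multiplication by $b$. Hermitian fields act as Hermitian operators, and translations and gauge transformations preserve the norm. By the Cauchy–Schwarz inequality, $|\langle b\rangle_k|\le N_1N_2\|b\|$. Below, $C$ denotes constants depending only on $n$ and $p$, and $\gamma_T(\xi)$ is the free kernel in $d$ dimensions.

**The exact kernel.** The Fourier transform of $U$ in $z$ is the $d$-dimensional heat kernel $U_m$ of

$$H_m=-\nabla_\mu\nabla_\mu+E,\qquad E=(m_I+\mathcal A_I)^2-V\ge\bar m^2 .$$

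Let $\psi=e^{\bar m^2T}e^{-TH_m}\psi_0$, with $\psi_0$ smooth and of compact support, and put $f=(|\psi|^2+\delta^2)^{1/2}$. The connection is unitary, so

$$f\,\partial^2f+|\partial f|^2=\operatorname{Re}(\psi,\nabla_\mu\nabla_\mu\psi)+|\nabla\psi|^2,\qquad|\partial f|\le|\nabla\psi|.$$

It follows that $f(\partial_T-\partial^2)f\le-(\psi,(E-\bar m^2)\psi)\le0$. By the maximum principle, $f$ is bounded by the free evolution of its initial value. Letting $\delta\to0$ and concentrating $\psi_0$ at a point gives Kato's bound [19],

$$\|U_m(\xi,\xi';T)\|\le e^{-\bar m^2T}\gamma_T(\xi-\xi').\tag{B.1}$$

**The truncated kernel.** Put $N=n+4$ and $U^{(N)}=\gamma_T(X)\sum_{j\le N}T^ja_j$. By (3.1),

$$(\partial_T-\nabla^2-V)(U-U^{(N)})=R,\qquad R=\gamma_T(X)\,T^N(\nabla^2+V)a_N,$$

with vanishing initial data.

Each term of $(\nabla^2+V)a_N$ is a straight line with $r\le2N+2$ explicit factors of $X$. Its insertions carry at most $2N+1$ derivatives each, and have total dimension $2N+2+r$. For real $\xi$ and complex $z$, the Hermitian part of $iX\cdot\mathcal A$ has norm at most $\varphi|\operatorname{Im}z|$. The norms of the segments of the line therefore multiply to at most $e^{\varphi|\operatorname{Im}z|}$, and

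$$\|(\nabla^2+V)a_N\|\le C\Lambda^{2N+2}(1+\Lambda|X|)^{2N+2}e^{\varphi|\operatorname{Im}z|}.$$

Now Fourier transform $R$ in $z$, shifting the contour as in (3.6). This gives

$$\|R_m(\xi;s)\|\le C\Lambda^{2N+2}s^Ne^{-\bar m^2s}\gamma_s(\xi)\,\big(1+\Lambda|\xi|+\Lambda\sqrt s+\Lambda ms\big)^{2N+2}.\tag{B.2}$$

Duhamel's formula reads

$$(U_m-U_m^{(N)})(\xi,0;T)=\int_0^Tds\int d^d\xi'\,U_m(\xi,\xi';T-s)\,R_m(\xi';s).$$

The product $\gamma_{T-s}(\xi-\xi')\gamma_s(\xi')$ equals $\gamma_T(\xi)$ times a normalized Gaussian in $\xi'$. That Gaussian has mean $s\xi/T$ and variance at most $T/2$ in each direction. At $\xi=\Theta k$, (B.1) and (B.2) then yield

$$\|U_m-U^{(N)}_m\|\le C(\Lambda^2T)^{N+1}e^{-\bar m^2T}\gamma_T(\xi)\,\big(1+\Lambda\ell+\Lambda\sqrt T+\Lambda mT\big)^{2N+2}.\tag{B.3}$$

**The proper time integral.** For $\alpha>0$, the small and large argument behaviour of $K_\alpha$ shows that $I_\alpha(\bar m,\ell)$ is bounded above and below by constant multiples of

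$$\bar m^{-2\alpha}(1+\bar m\ell)^{\alpha-1/2}e^{-\bar m\ell}.$$

Since $m/2\le\bar m\le m$, for each fixed $\beta\ge0$ we have

$$I_{\nu+\beta}(\bar m,\ell)\le C\,T_*^{\,\beta}\,I_\nu(\bar m,\ell),\qquad T_*=\frac{1+m\ell}{m^2}.\tag{B.4}$$

Integrate (B.3) with the measure $dT/T$. By (1.2) and (B.4), each power of $T$ beyond $T^4$ may be replaced by $T_*$. For $\Lambda\le m$, both $\Lambda\sqrt{T_*}$ and $\Lambda mT_*$ are at most $1+\Lambda\ell$. The error is thus at most

$$C\,N_1N_2\,\Lambda^8\,I_\nu(\bar m,\ell)\,(\Lambda^2T_*)^{n+1}(1+\Lambda\ell)^{2n+10},$$

which is (3.8).

**Convergence.** Consider the part of (2.7) that is multilinear in plane waves of momenta $k_1,\dots,k_r$, with $\sum_ik_i=0$. It is a finite sum of Dyson terms.

In each term the propagators have proper times $Ts_j$, with $\sum_js_j=1$. They have momenta $Q+Q_j$, where the $Q_j$ are partial sums of the $k_i$. Every vertex carries a factor of $T$ and is at most linear in $Q$. The Gaussian integral over $Q$ therefore gives

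$$\gamma_T(X)\,e^{-i\bar Q\cdot\xi}\,e^{-T\Delta}\times(\text{polynomial in }T\text{ and }X),\qquad \bar Q=\sum_js_jQ_j,\quad\Delta=\sum_js_j(Q_j-\bar Q)^2.\tag{B.5}$$

So at this order $\Psi$ is entire in $T$. Its Taylor coefficients are smooth and solve (3.1), and hence are the $a_n$.

The $Q_j$ lie on a closed polygon of length $L=\sum_i|k_i|$. Choose two points that divide the polygon into halves of equal length. Every point of the polygon is within $L/4$ of their midpoint. Since the mean minimizes the mean square distance, $|\Delta|\le L^2/16$.

The sum of the absolute values of the Taylor terms is therefore bounded by a polynomial times $e^{TL^2/16}$. After the supertrace it is also $O(T^4)$ at small $T$. Because of the factor $e^{-m^2T}$ in (3.6), the series may be integrated term by term when $L<4m$. It then converges absolutely to the exact amplitude.

The same argument applies to complex momenta, with $|k_i|$ the Hermitian norm, provided $\Theta k$ is real. It thus covers on-shell scattering with magnetic $\Theta$.
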